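\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}

\title{Unbiased Tests with Sharp Power Bounds for Instrumental Variables
Regression with Heteroskedastic and Autocorrelated Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-sided tests in the instrumental variable (IV) model with
heteroskedastic and autocorrelated errors. Moreira and Moreira (2015) show that
their weighted-average power strongly unbiased (WAP-SU) tests are efficient to
first order when the design is fixed and the instruments become strong. We obtain
a sharp finite-sample form of this result for normal errors with known variance.

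Every WAP-SU test is exactly unbiased. After one constraint is added to its linear
program, its power is also within $K/F$ of the two-sided envelope, where $F$ is a
population effective F-statistic. The constant $K$ does not depend on the
alternative, the variance matrix, the weight, or the number of instruments. No test
improves on the rate, and no SU test improves on the leading coefficient. The type
II error has the optimal exponent. The conditional likelihood ratio test has neither
the uniform bound nor the optimal exponent.

We also find the second-order bound for all tests of correct size and attain it
with exactly unbiased tests. It is strictly better than the SU bound unless two
blocks of the variance matrix are proportional. With nonnormal errors and an
estimated variance, the constrained WAP-SU tests have correct asymptotic size
uniformly over the strength of the instruments.
\end{abstract}

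\section{Introduction}

When instruments may be weak, a test on the coefficient of an endogenous regressor
should keep its size whatever the first stage is. It should also give up little
power when the first stage turns out to be informative. Many tests meet the first
requirement. The second is usually checked along one sequence of models, and such a
check does not say how much power is lost in a given design.

With homoskedastic errors, the main similar tests are the Anderson and Rubin (1949)
(AR) test, the score (LM) test of Kleibergen (2002) and Moreira (2002), and the
conditional likelihood ratio (CLR) test of Moreira (2003). Andrews, Moreira, and
Stock (2006) find numerically that the CLR test is close to an invariant power
envelope, and Andrews and Stock (2007) study it with many instruments. Kleibergen
(2005), I.~Andrews (2016), and Andrews and Mikusheva (2016) give tests for
heteroskedastic and autocorrelated (HAC) errors.

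Moreira and Moreira (2015), hereinafter MM, develop an optimality theory for the
HAC-IV model. Their Theorem 1 shows that the unbiased test with the largest
weighted-average power (WAP) is admissible on a compact parameter space. That test
is hard to compute, so they replace unbiasedness by a moment restriction, the
strongly unbiased (SU) condition. Their Theorems 2--4 show that WAP-SU tests are
valid under weak instruments, and efficient and consistent under strong
instruments. These limits are pointwise, come without rates, and use a weight whose
scale grows with the sample size. MM leave uniform size control open, and they do
not show that WAP-SU tests are unbiased or admissible.

Later work adds invariant tests (Moreira, Sharifvaghefi, and Ridder, 2017) and a
numerical minimax regret test for one instrument (Aradillas Fern\'andez, 2026). The
closest result to ours is that of Moreira, Ridder, and Sharifvaghefi (2026). They
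show that first-order efficient tests, such as the LM test, can have almost no power
against alternatives that are easy to detect. They also prove that the power of the
CLR test tends to one, exponentially fast, as the AR noncentrality parameter grows.
Their bound deteriorates with the number of instruments and does not measure the
distance to the power envelope.

Our main result, Theorem \ref{thm:main}, measures that distance. We add one
constraint, which we call a guard, to the WAP-SU program. The resulting test is
exactly unbiased. Its power is below the two-sided envelope by at most
$\ell_0/F+K/F^{3/2}$, where $F$ measures instrument strength and $\ell_0$ is an
explicit bounded function. The inequality holds for every alternative, variance
matrix, weight, and number of instruments. The type II error also has the best
possible exponent. These statements sharpen MM's Theorems 3 and 4, and we prove that
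the CLR test satisfies neither of them.

The remaining results show how far one can go. Among SU tests, $\ell_0$ cannot be
reduced. Among all tests of correct size it can, and we find the exact bound and
unbiased tests that attain it. We also show that the two tests MM recommend are
exactly unbiased, but are inadmissible for some variance matrices.

Several ideas are borrowed. Unbiasedness of tests with symmetric convex acceptance
sets goes back to Anderson (1955), and I.~Andrews (2016) proves it for conditional
linear combinations of the AR and LM statistics. WAP-SU acceptance sets need not be
symmetric, and we use Pr\'ekopa's (1973) theorem instead. Supplementing a test with
another one of very small level is the idea behind the J--K test of Kleibergen (2005)
and the power enhancement of Fan, Liao, and Yao (2015). The role of curvature in
higher-order power, and the use of bent rejection boundaries, come from Efron (1975)
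and Kumon and Amari (1983). The exponent criterion is that of Hodges and Lehmann
(1956).

Section \ref{sec:model} sets up the model. Section \ref{sec:wap} proves unbiasedness
and states the main bound. Section \ref{sec:boundary} gives the lower bounds and
examines the cost of the SU condition. Section \ref{sec:asy} allows an estimated
variance, and Section \ref{sec:clr} compares our tests with the CLR test. Section
\ref{sec:end} concludes. The proofs are in the appendices.

\section{The IV Model and Statistics}\label{sec:model}

The model is
\[
y_1=y_2\beta+\varepsilon,\qquad y_2=Z\pi+v_2,
\]
where $Z$ is a nonrandom $n\times k$ matrix of rank $k$. We test $H_0:\beta=\beta_0$
against $H_1:\beta\ne\beta_0$ at level $\alpha\in(0,1)$. Put $\mu=(Z'Z)^{1/2}\pi$ and
\[
R_1=(Z'Z)^{-1/2}Z'(y_1-y_2\beta_0),\qquad R_2=(Z'Z)^{-1/2}Z'y_2 .
\]
The means of these vectors are $(\beta-\beta_0)\mu$ and $\mu$. Except in Section
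\ref{sec:asy}, they are jointly normal with a known positive definite variance
$\Sigma$, whose $k\times k$ blocks are $\Sigma_{ij}$.

Let $\tau^2=\tr(\Sigma_{11}^{-1}\Sigma_{22})$ and define
\[
S=\Sigma_{11}^{-1/2}R_1,\qquad
B=\tau^{-1}\Sigma_{11}^{-1/2}\Sigma_{21}\Sigma_{11}^{-1/2},\qquad
U=\tau^{-1}\Sigma_{11}^{-1/2}R_2-BS .
\]
The statistic $S$ is MM's pivotal statistic, and $U$ is a nonsingular linear function
of their complete statistic $T$. Thus $AR=S'S$ and $LM=(U'S)^2/U'U$. Write
$\tau^{-1}\Sigma_{11}^{-1/2}\mu=re$ with $r\ge0$ and $|e|=1$, and let
$m=(\beta-\beta_0)\tau r$. Then $S$ and $U$ are independent, and
\begin{equation}\label{eq:canon}
S\sim N(me,I_k),\qquad U\sim N(re-mBe,\Gamma),\qquad \tr\Gamma+\tr BB'=1,
\end{equation}
where $\Gamma$ is positive definite. The AR noncentrality parameter is $m^2$. We
measure the strength of the instruments by
\[
F=r^2=\frac{\mu'\Sigma_{11}^{-1}\mu}{\tr(\Sigma_{11}^{-1}\Sigma_{22})}.
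\]
This is a population version of a generalized effective F-statistic (Montiel Olea and
Pflueger, 2013; Windmeijer, 2025). With homoskedastic errors it is the concentration
parameter divided by $k$.

Let $\Phi$ be the standard normal distribution function and $\gamma$ the $N(0,I_k)$
law. Let $z=\Phi^{-1}(1-\alpha/2)$, and let $q_k(\eta)$ be the upper $\eta$ quantile
of the $\chi^2_k$ law. MM show that no SU test has power above the two-sided envelope
\[
\Pi(m)=\Phi(m-z)+\Phi(-m-z).
\]
The \emph{power loss} of a test $\phi$ is $\mathcal L(\phi)=\Pi(m)-E_{\beta,\mu}\phi$.

Two quantities govern this loss. For $u\ne0$, let $M_u=I_k-uu'/|u|^2$ and
\[
v(u)=\tr(M_u\Gamma),\qquad c(u)=M_uBu/|u| .
\]
The first is the noise in the direction of $U$. The second is the curvature of the
model: it describes how the mean of $U$ turns away from $e$ as $\beta$ moves. By
\eqref{eq:canon}, $v(e)+|c(e)|^2\le1$. With $p_\pm(m)=\Phi'(m-z)\pm\Phi'(m+z)$, define
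for $a\ge0$
\begin{equation}\label{eq:ell}
\ell_a(m,e)=\tfrac12mp_-(m)\bigl[v(e)+(m^2+a^2)|c(e)|^2\bigr]-a\,m^2p_+(m)|c(e)|^2 .
\end{equation}

\section{Weighted-Average Power Tests}\label{sec:wap}

A \emph{weight} is a probability measure $\Lambda$ on $(\beta,\mu)$ that gives
positive mass to $\{\beta\ne\beta_0,\ \mu\ne0\}$. The WAP of a test is
$\int E_{\beta,\mu}\phi\,d\Lambda$. By completeness of $U$ under the null, the SU
condition says that, for almost every $u$,
\begin{equation}\label{eq:su}
\int\phi(s,u)\,d\gamma(s)=\alpha\qquad\text{and}\qquad\int\phi(s,u)\,s\,d\gamma(s)=0 .
\end{equation}
The WAP-SU test maximizes WAP subject to \eqref{eq:su}. MM's two weights give the
MM1-SU and MM2-SU tests. Although \eqref{eq:su} restricts only the level and slope of
the power function at the null, it has a global consequence at the optimum.

\begin{theorem}\label{thm:unbiased}
For every $\Sigma$ and every weight, the WAP-SU test is almost everywhere unique and
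nonrandomized, and its acceptance set is convex in $s$ for each $u$. It satisfies
$E_{\beta,\mu}(\phi\mid U)\ge\alpha$ for all $(\beta,\mu)$, with equality when
$\beta=\beta_0$. No other test with this property has larger WAP.
\end{theorem}

\noindent\textbf{Comment:} In particular, the MM1-SU and MM2-SU tests are unbiased in
finite samples. The $k$ linear constraints in \eqref{eq:su} do the work of infinitely
many conditional unbiasedness inequalities.

\subsection{Guarded Tests}

Fix a tuning constant $\rho_0\ge1$. For each $u$, let
\[
\rho=\max\{|u|,\rho_0\},\quad \epsilon=(\rho_0/\rho)^3,\quad
\eta=\frac{\alpha\epsilon}{4\rho},\quad
z(u)=\Phi^{-1}\Bigl(1-\frac{\alpha(1-\epsilon)}2\Bigr).
\]
The \emph{guard} is the symmetric convex set
\begin{equation}\label{eq:guard}
G(u)=\bigl\{s:\ |u's|\le z(u)|u|,\quad |Bs|^2\le4\log(2/\eta),\quad |s|^2\le q_k(\eta)\bigr\},
\end{equation}
where the first restriction is omitted if $|u|\le\rho_0$.

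The first restriction is an LM test whose level rises to $\alpha$ as $|u|$ grows. The
second compares two estimates of the first stage, since $BS$ is the difference between
the unrestricted estimate and the estimate $U$ that imposes the null. It is violated
at the alternatives that turn $U$ away from $e$, and its threshold does not involve
$k$. The third is an AR test of small level. Together they use null probability at
most $\alpha(1-\epsilon)+2\eta<\alpha$; see \eqref{eq:tail}.

The \emph{guarded WAP-SU test} maximizes WAP subject to \eqref{eq:su} and to
$\phi(s,u)=1$ for $s\notin G(u)$. In MM's linear program, this amounts to setting the
decision variable to one at each simulated draw outside $G(u)$.

\begin{theorem}\label{thm:main}
There is a constant $K$, depending only on $\alpha$ and $\rho_0$, such that the
following hold for the guarded WAP-SU test $\phi$, for every $k$, $\Sigma$, and weight.
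\begin{enumerate}
\item[(i)] The test is almost everywhere unique, nonrandomized, similar, and unbiased.
\item[(ii)] For all $\beta$ and all $\mu\ne0$,
\[
\mathcal L(\phi)\le\frac{\ell_0(m,e)}{F}+\frac{K}{F^{3/2}} .
\]
\item[(iii)] As $m^2/k\to\infty$, $m^{-2}\log(1-E_{\beta,\mu}\phi)\to-1/2$, uniformly in
all other quantities. No level-$\alpha$ test has a smaller limit.
\item[(iv)] As $\rho_0\to\infty$, the power at each $(\beta,\mu)$ converges to that of the
WAP-SU test with the same weight.
\end{enumerate}
\end{theorem}

\noindent\textbf{Comments: 1.} The function $\ell_0$ is at most
$\bar\ell=\frac12\max_{m>0}\max\{m,m^3\}p_-(m)$, which is about $3.14$ when
$\alpha=0.05$. Hence $F\to\infty$ alone gives efficiency against all alternatives at
once. The number of instruments may grow at any rate, and $\Sigma$ may approach
singularity.

\textbf{2.} Under MM's strong-instrument sequences, $F$ is of order $n$. Part (ii) then
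supplies the rate $1/n$ for their Theorem 3. Against a fixed alternative $m^2$ is of
order $n$, and part (iii) supplies the optimal rate for their Theorem 4. The weight need
not depend on $n$.

\textbf{3.} Parts (ii) and (iii) hold for every level-$\alpha$ test that rejects outside
the guard. An example that needs no weight is obtained by lowering $z(u)$ until $G(u)$
has probability $1-\alpha$. This test is SU by symmetry, and is also unbiased.

\textbf{4.} By part (iv), the guard costs arbitrarily little WAP when $\rho_0$ is large.
The price is a larger $K$.

\section{Two-Sided Boundary Conditions}\label{sec:boundary}

We now ask whether the leading term in Theorem \ref{thm:main} can be reduced. At a
single parameter value it can, by a test tailored to that value. We therefore use the
largest loss over a small neighborhood. Given $m>0$ and a unit vector $e_0$, let
$\mathcal N_r$ be the set of parameters $(\pm m,r',e')$ with $|r'e'-re_0|\le\sqrt r$.

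\begin{theorem}\label{thm:lower}
Fix $k$, $\Sigma$, $m>0$, and $e_0$. Let $\phi_r$ be any tests of level $\alpha$, and let
$a^*=m\coth(mz)$. Then
\[
\liminf_{r\to\infty}\ r^2\sup_{\mathcal N_r}\mathcal L(\phi_r)\ \ge\ \ell_{a^*}(m,e_0)
=\tfrac12mp_-(m)\Bigl[v(e_0)-\frac{m^2|c(e_0)|^2}{\sinh^2(mz)}\Bigr].
\]
If the tests are SU, the lower limit is at least $\ell_0(m,e_0)$.
\end{theorem}

\noindent\textbf{Comments: 1.} Guarded WAP-SU tests attain the SU bound at every $m$ and
$e_0$. Either $v(e_0)$ or $|c(e_0)|^2$ can be made close to one. So the minimax loss of SU
tests, over all designs with $F\ge F_0$, is $(\bar\ell+o(1))/F_0$ as $F_0\to\infty$.

\textbf{2.} If $B=0$ and $k\ge2$, the two bounds are equal and positive. The rate $1/F$
therefore cannot be improved by any test of level $\alpha$.

\subsection{Unbiased Tests without the SU Condition}

The two bounds differ when $c(e_0)\ne0$. The reason is that, given $U$, the mean of $S$
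is displaced in the direction $c(U)$ for both signs of $\beta-\beta_0$. A test can use
this displacement by bending its boundary, which the SU condition prevents. For $u\neq0$
and $h$ orthogonal to $u$, let
\begin{equation}\label{eq:wedge}
n_\pm=\frac{\pm u/|u|+h}{\sqrt{1+|h|^2}},\qquad \psi_h(s)=\max\{n_+'s,\ n_-'s\}.
\end{equation}
Then $\psi_0^2=LM$. We take $h=a\,c(u)/|u|$ for large $|u|$ and add a small correction
that makes the test exactly unbiased. The construction is given in Appendix
\ref{app:bent}.

\begin{theorem}\label{thm:bent}
For every $k$ and $a>0$ there is a constant $K$, depending only on $(k,a,\alpha)$, with
the following property. For every $\Sigma$ there is an explicit test $\phi_a$ that is
similar, is unbiased, and satisfies
\[
\mathcal L(\phi_a)\le\frac{\ell_a(m,e)}{F}+\frac{K}{F^{3/2}}
\qquad\text{for all $\beta$ and all $\mu\ne0$.}
\]
Its type II error has the exponent in Theorem \ref{thm:main}(iii).
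\end{theorem}

\noindent\textbf{Comments: 1.} The choice $a=a^*$ attains the first bound in Theorem
\ref{thm:lower}. Exact unbiasedness thus costs nothing at order $1/F$.

\textbf{2.} Since $p_-(m)=p_+(m)\tanh(mz)$,
\[
\ell_0-\ell_a=a\,|c(e)|^2p_+(m)\bigl[m^2-\tfrac12a\,m\tanh(mz)\bigr].
\]
If $0<a\le2/z$, this is positive whenever $m\ne0$ and $c(e)\ne0$. One unbiased test then
beats every SU test, including MM1-SU and MM2-SU, in the sense of Theorem \ref{thm:lower}
at all such $(m,e)$. The curvature vanishes identically if and only if $\Sigma_{21}$ is a
scalar multiple of $\Sigma_{11}$, as with a Kronecker product variance. Otherwise it is
nonzero for almost every $e$.

\textbf{3.} The coefficient $\ell_{a^*}$ is negative when $v(e)$ is small relative to
$|c(e)|^2$. The two-sided envelope is therefore not an upper bound for unbiased tests.

\subsection{Admissibility}

The SU condition can also be costly at every alternative in finite samples. Let $J$ be the
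rotation of the plane by a right angle.

\begin{proposition}\label{prop:inadm}
Let $k=2$, $\beta_0=0$, $\Sigma_{11}=\Sigma_{22}=I_2$, and $\Sigma_{21}=\varrho J$ with
$0<|\varrho|<1$. Let the weight be invariant to rotations of $\mu$, as the MM1 and MM2
weights are in this design. Then some similar test has strictly larger power than the
WAP-SU test at every $\beta\ne\beta_0$ and $\mu\ne0$. The same holds for the guarded test.
\end{proposition}

So MM's admissibility theorem does not extend to WAP-SU tests. Admissibility can be
restored without losing any of our bounds, and without their compactness assumption. The
argument is the usual one; see Chernozhukov, Hansen, and Jansson (2009), MM, and Montiel
Olea (2020).

\begin{corollary}\label{cor:adm}
Let $\phi$ be a test from Theorem \ref{thm:main} or \ref{thm:bent}, and let $\Lambda$ have
full support on $\R^{k+1}$. Among similar tests whose power is nowhere below that of $\phi$,
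one has the largest WAP. It is admissible, is unbiased, and satisfies the same loss bound and
error exponent as $\phi$.
\end{corollary}

\section{Asymptotic Theory}\label{sec:asy}

We now drop normality and replace $\Sigma$ by an estimator $\widehat\Sigma_n$. Let
$\widehat\phi_n$ be the guarded WAP-SU test computed with $\widehat\Sigma_n$. Let
$\mathcal P_n$ be a set of data distributions, each associated with a value of
$(\beta,\mu,\Sigma)$. The number $k$ is fixed, and $\beta$ and $\mu$ are unrestricted.

\medskip\noindent\textbf{Assumption 1.} The matrices $\Sigma$ lie in a compact set of
positive definite matrices. Along any subsequence of distributions $P_n\in\mathcal P_n$ with
$\Sigma_n\to\Sigma$, the vector $(R_1-(\beta_n-\beta_0)\mu_n,\ R_2-\mu_n)$ converges in
distribution to $N(0,\Sigma)$, and $\widehat\Sigma_n\to_p\Sigma$.

\medskip\noindent\textbf{Assumption 2.} The weight does not depend on $n$. If it depends on
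$\Sigma$, it is weakly continuous in $\Sigma$.

\begin{theorem}\label{thm:asy}
Under Assumptions 1 and 2,
\[
\sup_{P\in\mathcal P_n}\bigl|E_P\widehat\phi_n-E_{\beta,\mu,\Sigma}\phi\bigr|\to0,
\]
where the second expectation is the power in the normal model with known variance.
\end{theorem}

\noindent\textbf{Comment:} The feasible test is therefore asymptotically similar and unbiased,
uniformly over $\mathcal P_n$. Its power loss tends to zero along every sequence with
$F_n\to\infty$, whatever the alternatives $\beta_n$. For guarded tests, this gives uniform
versions of the size and power conclusions in MM's Theorems 2--4.

\section{Power Comparison}\label{sec:clr}

The CLR test rejects when
\[
LR=S'S-\inf_{\delta}\,(R_1-\delta R_2)'[\operatorname{Var}(R_1-\delta R_2)]^{-1}(R_1-\delta R_2)
\]
exceeds its null $1-\alpha$ quantile given $U$. Moreira, Ridder, and Sharifvaghefi (2026)
recommend it because its power tends to one as $m^2\to\infty$ with $k$ fixed. Guarded tests
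have that property too. The next result shows that the CLR test lacks the stronger
properties in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:clr}
(a) For every $F>0$ and every $m$, there are designs with these values and with $k\to\infty$
along which the power of the CLR test tends to $\alpha$.

(b) Let $k\ge2$ and $\Sigma=\Omega\otimes I_k$ with $\omega_{12}\ne0$. Let
$\beta-\beta_0=\omega_{11}/\omega_{12}$ and $|\mu|\to\infty$. Then
$\liminf m^{-2}\log P(\text{the CLR test accepts})\ge-1/4$.
\end{proposition}

\noindent\textbf{Comments: 1.} By part (a), the largest loss of the CLR test is $1-\alpha$ at
every level of instrument strength. For a guarded test it is $O(1/F)$.

\textbf{2.} By part (b), the CLR test attains at most half of the optimal exponent, even with
two instruments and homoskedastic errors. Andrews, Marmer, and Yu (2019) document
numerically a related shortfall of the CLR test against distant alternatives.

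\section{Concluding Remarks}\label{sec:end}

A WAP test for the HAC-IV model can be exactly unbiased and, at the same time, close to the
two-sided envelope in every design with a large effective F-statistic. The smallest
attainable loss is of order $1/F$. Its coefficient has a noise term that no test can avoid and
a curvature term that the SU condition imposes.

The results have limits. The terms of order $1/F$ and the exponents concern the normal model
with known variance. With an estimated variance we prove only a first-order statement, for
fixed $k$. The loss bound is for guarded tests, and we do not claim it for the original MM1-SU
and MM2-SU tests. The tests in Theorem \ref{thm:bent} are slightly randomized and their constant
depends on $k$, while Corollary \ref{cor:adm} gives no algorithm. We have not optimized the
remainder constants or studied the choice of $\rho_0$ numerically.

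\appendix
\section{Proofs for Section \ref{sec:wap}}

The letter $K$ denotes a finite constant whose value may change. If $\xi$ is a centered normal
vector whose variance has eigenvalues $\lambda_j$ with sum at most one, then
$E\exp(|\xi|^2/4)=\prod_j(1-\lambda_j/2)^{-1/2}\le\sqrt2$. The same calculation for the
$\chi^2_k$ law gives the second bound in
\begin{equation}\label{eq:tail}
P(|\xi|>x)\le2\exp(-x^2/4),\qquad q_k(\eta)\le2k+4\log(1/\eta).
\end{equation}
The first bound does not depend on the dimension. By \eqref{eq:canon}, it applies to the
centered versions of $U$, $BS$, and $U+BS$. From now on,
\[
\xi=U-EU,\qquad W=U-re=\xi-mBe .
\]
We often use $\|B\|\le1$ and $\bigl|x/|x|-y/|y|\bigr|\le2|x-y|/\max\{|x|,|y|\}$.

\subsection{Convex Acceptance Sets}

Let $Q_u$ be the posterior law of $\theta=me$ given $U=u$ under $\Lambda$, and let
\[
L_u(s)=\int\exp(\theta's-|\theta|^2/2)\,dQ_u(\theta).
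\]
This is the density of $S$ given $U=u$ with respect to $\gamma$. It is finite, real analytic,
and convex. It is not affine, because $Q_u$ is not concentrated at zero. Write $f=1-\phi$, and
let $G$ be $G(u)$ for the guarded test and $\R^k$ otherwise. For each $u$, the test solves
\begin{equation}\label{eq:prog}
\min_{0\le f\le1_G}\int fL_u\,d\gamma\quad\text{subject to}\quad
\int f\,d\gamma=1-\alpha,\quad\int fs\,d\gamma=0 .
\end{equation}

\begin{lemma}\label{lem:convex}
Problem \eqref{eq:prog} has an almost everywhere unique solution $f=1_A$, where $A$ is convex.
Moreover, $P(S\in A)\le1-\alpha$ when $S\sim N(\theta,I_k)$, for every $\theta\in\R^k$.
\end{lemma}

\begin{proof}
The set $G$ is symmetric and $\gamma(G)>1-\alpha$. So the constant $(1-\alpha)/\gamma(G)\in(0,1)$
on $G$ is feasible. By adding small affine functions on a ball $\mathcal B\subset G$ centered at
zero, we see that $(1-\alpha,0)$ is interior to the set of attainable moments. The generalized
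Neyman--Pearson lemma (Lehmann and Romano, 2005, Theorem 3.6.1) then gives a solution and
multipliers $\kappa_0,\kappa_1$ with this property: almost everywhere on $G$, every solution is one
where $L_u(s)<\kappa_0+\kappa_1's$ and zero where the reverse inequality holds. Equality occurs on a
null set, as $L_u$ is analytic and not affine. Hence
\[
A=\{s\in G:L_u(s)\le\kappa_0+\kappa_1's\},
\]
which is convex.

Pr\'ekopa (1973) shows that integrating a log-concave function over some of its arguments leaves a
log-concave function. Therefore
\[
\theta\mapsto\int1_A(s)(2\pi)^{-k/2}\exp(-|s-\theta|^2/2)\,ds
\]
is log-concave. It is positive and smooth, and its gradient at zero is $\int_As\,d\gamma=0$. So zero
is a global maximizer.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $(u_n,\Sigma_n,\rho_{0,n})\to(u,\Sigma,\rho_0)$, where $\rho_0=\infty$ stands for the unguarded
test, and let the weights converge weakly. Then the acceptance sets satisfy
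$\gamma(A_n\triangle A)\to0$, and $1_{A_n}(s_n)\to1_A(s)$ whenever $s_n\to s\notin\partial A$.
\end{lemma}

\begin{proof}
The densities $L_n$ converge pointwise, and hence in $L^1(\gamma)$ by Scheff\'e's lemma. Also
$1_{G_n}\to1_G$ almost everywhere. Fix $\lambda\in(0,1)$ and a small centered ball $\mathcal B$
contained in all the $G_n$. There are $x_n\to0$ and $y_n\to0$ such that
\[
1_{G_n}\Bigl[(1-\lambda)1_A+\lambda\frac{1-\alpha}{\gamma(G_n)}\Bigr]+(x_n+y_n's)1_{\mathcal B}
\]
satisfies the moment constraints. For large $n$ it lies between $0$ and $1_{G_n}$. Thus
$\limsup\int_{A_n}L_n\,d\gamma\le(1-\lambda)\int_AL\,d\gamma+\lambda$ for every $\lambda$. Every
weak* limit point of $1_{A_n}$ is then feasible and optimal in the limit problem, so it equals $1_A$.
This gives $\gamma(A_n\triangle A)\to0$.

The second claim uses only convexity. An interior point of $A$ is surrounded by a simplex whose
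vertices have small neighborhoods in $A$. Each of these eventually meets $A_n$, so $A_n$ eventually
contains a fixed ball around the point. If $s$ is outside the closure of $A$ and $s_n\in A_n$, then
$A_n$ contains the convex hull of $s_n$ and such a ball. The part of this hull outside $A$ has measure
bounded away from zero, so this can happen for only finitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbiased} and of Theorem \ref{thm:main}(i) and (iv)]
Lemma \ref{lem:cont} shows that the solutions of \eqref{eq:prog} form a measurable test. Since $S$ and
$U$ are independent, Lemma \ref{lem:convex} gives uniqueness, convexity, and conditional unbiasedness.
Conversely, the conditional power of a conditionally unbiased test is a smooth function of
$\theta\in\R^k$ with minimum $\alpha$ at zero. Such a test satisfies \eqref{eq:su}, so its WAP is at most
that of the WAP-SU test. Part (iv) follows from Lemma \ref{lem:cont} and dominated convergence.
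\end{proof}

\subsection{Power Bounds}

\begin{lemma}\label{lem:half}
Let $S\sim N(me,I_k)$, $u'e>0$, and $w=M_ue$. Let $h$ be orthogonal to $u$, and suppose that
$\omega=|w|+|h|$ satisfies $\omega\le1/2$ and $|m|\omega^2\le1$. Then
\[
P(\psi_h(S)>z)=\Pi(m)-\tfrac12mp_-(m)(|w|^2+|h|^2)+mp_+(m)h'w+\Delta,
\]
where $|\Delta|\le K\omega^4\exp(-m^2/8)+\Phi(|m|-z/|h|)$ and $K$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
If both $n_+'S$ and $n_-'S$ exceed $z$, then $h'S>z$. This has probability at most
$\Phi(|m|-z/|h|)$, which is zero if $h=0$. Up to this amount, the probability in question is
$\sum_\pm\Phi(m\,n_\pm'e-z)$. We have
\[
n_\pm'e=\frac{\pm\sqrt{1-|w|^2}+h'w}{\sqrt{1+|h|^2}}
=\pm\bigl[1-\tfrac12(|w|^2+|h|^2)\bigr]+h'w+O(\omega^4).
\]
Expand $\Phi$ about $\pm m-z$. The increments are $O(|m|\omega^2)$ and so are bounded. On that range
$|\Phi'|+|\Phi''|\le K\exp(-m^2/4)$, and the claim follows.
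\end{proof}

\begin{lemma}\label{lem:loss}
Let $a\ge0$ and $K_0\ge1$. Suppose that $\phi(s,u)=1$ in each of two cases:
\begin{enumerate}
\item[(R1)] $|Bs|^2>K_0\log(2+|u|)$;
\item[(R2)] $|u|\ge K_0$ and $\psi_h(s)>z+K_0|u|^{-3}$, where $h=a\,c(u)/|u|$.
\end{enumerate}
Then $\mathcal L(\phi)\le\ell_a(m,e)/r^2+K/r^3$ for all $r>0$, where $K$ depends only on
$(\alpha,a,K_0)$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $(\alpha,a,K_0)$. Since $|\ell_a|\le K\exp(-m^2/4)$ and
$\mathcal L\le1$, we may assume that $r$ is large.

\emph{Case 1: $|m|\le\sqrt r$.} By \eqref{eq:tail}, we may restrict attention to the event
$|\xi|\le\sqrt r$. On it, $|W|\le2\sqrt r$ and $|U|\ge r/2$. Given $U$, the rejection probability is at
least $P(\psi_h(S)>z\mid U)-Kr^{-3}$ by (R2). Because $re=U-W$, the vector $w=M_Ue$ equals $-M_UW/r$. The
maps $u\mapsto M_u$ and $u\mapsto c(u)$ are Lipschitz on the unit sphere with absolute constants. Hence
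\[
w=-\frac{M_eW}{r}+O\Bigl(\frac{|W|^2}{r^2}\Bigr),\qquad
h=\frac{a\,c(e)}{r}+O\Bigl(\frac{|W|}{r^2}\Bigr).
\]
Lemma \ref{lem:half} applies, and the conditional power is at least
\begin{multline*}
\Pi(m)-\frac{mp_-(m)}{2r^2}\bigl(|M_eW|^2+a^2|c(e)|^2\bigr)-\frac{a\,mp_+(m)}{r^2}\,c(e)'W\\
-\frac{K}{r^3}\bigl[1+(1+|W|)^4\exp(-m^2/8)\bigr].
\end{multline*}
Now $E|M_eW|^2=v(e)+m^2|c(e)|^2$, $E\,c(e)'W=-m|c(e)|^2$, and $E(1+|W|)^4\le K(1+m^4)$. The excluded event
changes these expectations by an amount exponentially small in $r$. Taking expectations gives the claim.

\emph{Case 2: $|m|>\sqrt r$.} The vector $U+BS$ has mean $re$. Suppose that $|U+BS-re|\le r/8$ and that
(R1) fails. Then
\[
|BS|^2\le K_0\log(2+9r/8+|BS|),
\]
which forces $|BS|\le r/8$ for large $r$. So $|U-re|\le r/4$. For such $U$, the vector $n_\pm$ with the sign
of $m$ satisfies $m\,n_\pm'e\ge0.9|m|$, and acceptance requires $n_\pm'S\le z+1$. By independence of $S$ and
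$U$,
\[
1-E\phi\le2\exp(-r^2/256)+\Phi(z+1-0.9|m|)\le Kr^{-3}.
\]
In this case $|\ell_a|/r^2\le Kr^{-3}$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
We have $\log(1/\eta)\le\log(4/\alpha)+4\log\rho$, and $z(u)\le z+K|u|^{-3}$ for $|u|\ge2\rho_0$. So Lemma
\ref{lem:loss} applies with $a=0$ and with $K_0$ depending only on $(\alpha,\rho_0)$. This proves (ii).

For (iii), the event $|\xi|>2|m|$ has probability at most $2\exp(-m^2)$. Off this event $|W|\le3|m|$. If
$|U|\le m^2$, the third restriction in \eqref{eq:guard} and \eqref{eq:tail} show that acceptance requires
\[
|e'S|\le\bigl(2k+K\log(2+m^2)\bigr)^{1/2}=o(|m|).
\]
If $|U|>m^2$, then $|U/|U|-e|\le6/|m|$, and acceptance requires $|U'S|/|U|\le z+1$. In both cases the conditional
acceptance probability is at most $\Phi(-(1-o(1))|m|)$. This gives the upper bound.

For the lower bound, compare the alternative with the null point that has the same mean of $U$. By the
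Neyman--Pearson lemma, every level-$\alpha$ test has $1-E\phi\ge\Phi(\Phi^{-1}(1-\alpha)-|m|)$.
\end{proof}

\section{Proofs for Section \ref{sec:boundary}}

\subsection{Proof of Theorem \ref{thm:lower}}

We bound the average power under a prior concentrated on $\mathcal N_r$. Write $\phi=\phi_r$. A quantity is
\emph{negligible} if it is $o(r^{-j})$ for every $j$, and $O^*(x)$ means a term bounded by $r^{o(1)}x$.

\emph{The prior.} Fix $\lambda\in(0,1)$. Draw $\bar u\sim N(re_0,\lambda\Gamma/(1-\lambda))$ and an independent
uniform sign $\sigma$, and let $U\sim N(\bar u,\Gamma)$. The posterior mean of $\bar u$ is
$t=re_0+\lambda(U-re_0)$, and $\zeta=\bar u-t\sim N(0,\lambda\Gamma)$ is independent of $U$.

If $|\bar u-re_0|\le2\log r$ and $r$ is large, the map $e\mapsto(\bar u+\sigma mBe)/|\bar u+\sigma mBe|$ is a
contraction of the unit sphere. Its fixed point $e_\sigma$ satisfies
\[
r_\sigma e_\sigma-\sigma mBe_\sigma=\bar u
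\]
for some $r_\sigma>0$, and $(\sigma m,r_\sigma,e_\sigma)\in\mathcal N_r$. For other $\bar u$, which have negligible
probability, set $e_\sigma=e_0$. Let $S\sim N(\sigma me_\sigma,I_k)$, and write $\bar E$ for expectation in this
experiment. Up to a negligible term,
\begin{equation}\label{eq:bayes}
\sup_{\mathcal N_r}\mathcal L(\phi)\ge\Pi(m)-\bar E\phi .
\end{equation}
The law of $U$ is a mixture of null laws, so $\bar E\int\phi(s,U)\,d\gamma(s)\le\alpha$.

\emph{The likelihood ratio.} We may restrict to $|t-re_0|\le\log r$, $|\zeta|\le\log r$, and
$|s|\le(\log r)^{2/3}$. The complement contributes negligibly to each integral below, because the integrands are
bounded by $K\exp(m|s|)$ times polynomials. Put $c=c(t)$ and $x=t's/|t|$. From
$r_\sigma e_\sigma=t+\zeta+\sigma mBe_\sigma$ we get
\begin{equation}\label{eq:w}
w:=M_te_\sigma=\frac{M_t\zeta+\sigma mc}{r}+O^*(r^{-2}),\qquad e_\sigma=\frac t{|t|}+w+O^*(r^{-2}).
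\end{equation}
Averaging $\exp(\sigma me_\sigma's-m^2/2)$ over $\zeta$ and $\sigma$, we find that the density of $S$ given $U$,
relative to $\gamma$, is
\[
L(s)=\exp(-m^2/2)\cosh(mx)\bigl(1+m^2c's/r\bigr)+O^*(r^{-2}).
\]

\emph{A nearly optimal test.} Take $a=0$ if $\phi$ is SU, and $a=a^*$ otherwise. Let $\psi=\psi_h(s)$ be defined by
\eqref{eq:wedge} with $u=t$ and $h=ac/r$, and let $\phi^*=1\{\psi>z\}$. Put
\[
\kappa=\exp(-m^2/2)\cosh(mz),\qquad d=m^2-am\tanh(mz),\qquad D=L-\kappa(1+d\,c's/r).
\]
Since $\psi=|x|+a\,c's/r+O^*(r^{-2})$,
\begin{multline*}
\exp(m^2/2)D=\cosh(m\psi)-\cosh(mz)\\
+\frac{c's}{r}\bigl[m^2\cosh(mx)-am\sinh(m|x|)-d\cosh(mz)\bigr]+O^*(r^{-2}).
\end{multline*}
The bracket vanishes at $|x|=z$. Therefore
\[
\exp(m^2/2)D=\cosh(m\psi)-\cosh(mz)+O^*\bigl(r^{-1}|\psi-z|+r^{-2}\bigr).
\]
As $\psi\ge-o(1)$, the difference $\cosh(m\psi)-\cosh(mz)$ has the sign of $\psi-z$ and absolute value at least
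$|\psi-z|/K$. So $(\phi-\phi^*)D>0$ only where $|\psi-z|=O^*(r^{-2})$. That set has $\gamma$-measure $O^*(r^{-2})$,
and on it $D=O^*(r^{-2})$. Hence $\int(\phi-\phi^*)D\,d\gamma\le O^*(r^{-4})$.

We also have $\int\phi^*d\gamma=\alpha$ up to a negligible term, and $d\int(\phi-\phi^*)c's\,d\gamma=0$. The latter
holds because either $d=0$ or both tests are SU. It follows that $\bar E\phi\le\bar E\phi^*+o(r^{-2})$.

\emph{Its power.} Apply Lemma \ref{lem:half} with $(\sigma m,e_\sigma,t)$ in place of $(m,e,u)$. By \eqref{eq:w},
\[
r^2\bar E|w|^2\to\lambda v(e_0)+m^2|c(e_0)|^2,\qquad r^2\bar E(\sigma m\,h'w)\to am^2|c(e_0)|^2 .
\]
Thus $r^2(\Pi(m)-\bar E\phi^*)\to\ell_a(m,e_0)-\frac12(1-\lambda)mp_-(m)v(e_0)$. Use \eqref{eq:bayes} and let
$\lambda\uparrow1$. The formula for $\ell_{a^*}$ follows from \eqref{eq:ell} and $p_+=p_-\coth(mz)$. \qed

\subsection{Proof of Theorem \ref{thm:bent}}\label{app:bent}

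Constants here depend on $(k,a,\alpha)$, but not on $\Sigma$ or on the large number $\rho_0$, which is chosen below.

\emph{The target moment.} Let $\chi$ be a smooth function with values in $[0,1]$ that is zero on $[0,1]$ and one on
$[2,\infty)$. Define a vector $h$, an antisymmetric matrix $H$, and a vector $g$ by
\begin{gather*}
h(u)=a\,\chi(|u|/\rho_0)\frac{c(u)}{|u|},\qquad
H(u)=2a\Phi'(z)\chi(|u|/\rho_0)\frac{Buu'-uu'B'}{|u|^4},\\
g_i(u)=\sum_jH_{ij}(u)u_j-\sum_{j,l}\Gamma_{jl}\frac{\partial H_{ij}}{\partial u_l}(u).
\end{gather*}
All three vanish for $|u|\le\rho_0$. We have $H(u)u=2\Phi'(z)h(u)$ and $\|H(u)\|\le K|u|^{-2}$, and the derivatives
of $H$ are $O(|u|^{-3})$. So $g=2\Phi'(z)h+O(|u|^{-3})$. Gaussian integration by parts gives
$Eg(U)=\bar H(re-mBe)$, where $\bar H=EH(U)$. Antisymmetry gives $e'\bar He=0$, and so
\begin{equation}\label{eq:stein}
|m\,e'Eg(U)|=m^2|e'\bar HBe|\le Km^2\rho_0^{-2}.
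\end{equation}
The term of first order in $m$ has canceled. This is what makes exact unbiasedness possible.

\emph{The test.} For $|u|\le\rho_0$, let $\phi_a$ be the level-$\alpha$ AR test. For $|u|>\rho_0$, put
$\tilde\epsilon=\rho_0|u|^{-3}$ and $\tilde z=\Phi^{-1}(1-\alpha(1-\tilde\epsilon)/2)$, and define
\begin{gather*}
\mathcal R=\{s:\psi_h(s)>\tilde z\ \text{ or }\ |s|^2>q_k(|u|^{-4})\},\\
\delta_0=\alpha-\gamma(\mathcal R),\qquad\delta_1=g(u)-\int_{\mathcal R}s\,d\gamma .
\end{gather*}
Each half-space $\{n_\pm's>\tilde z\}$ has measure $\alpha(1-\tilde\epsilon)/2$ and first moment
$\Phi'(\tilde z)n_\pm$. Their intersection and the AR region have measure $O(|u|^{-4})$. By H\"older's inequality,
subsets of these two regions have first moment $O(|u|^{-3})$. Hence
\[
\delta_0=\alpha\tilde\epsilon+O(|u|^{-4}),\qquad\delta_1=O(|u|^{-3})=O(\tilde\epsilon/\rho_0).
\]
For large $\rho_0$, the ball $\mathcal B=\{|s|\le z\}$ is disjoint from $\mathcal R$. Set
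\[
\phi_a=1_{\mathcal R}+1_{\mathcal B}\Bigl[\frac{\delta_0}{\gamma(\mathcal B)}
+\frac{\delta_1's}{\int_{\mathcal B}s_1^2\,d\gamma}\Bigr].
\]
For large $\rho_0$ the bracket lies in $[0,1]$ on $\mathcal B$. By construction $\int\phi_a\,d\gamma=\alpha$ and
$\int\phi_a\,s\,d\gamma=g(u)$ for every $u$. In particular, the test is similar.

\emph{Large $|m|$.} Repeat the proof of Theorem \ref{thm:main}(iii), splitting at $|U|=\max\{m^2,\rho_0\}$. Below this
value, acceptance requires $|S|^2\le\max\{q_k(\alpha),q_k(m^{-8})\}$. Above it, $|h|\le a/m^2$, so one of $n_\pm$ has
$m\,n_\pm'e\ge|m|-K$, and acceptance requires $n_\pm'S\le z+1$. This proves the exponent, uniformly in $\rho_0$. So there
is an $\bar m$, not depending on $\rho_0$, such that the power exceeds $\alpha$ when $|m|>\bar m$.

\emph{Bounded $|m|$.} Let $|m|\le\bar m$. Let $\phi^0$ be the level-$\alpha$ AR test for $|u|\le\rho_0$ and the
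level-$\alpha$ LM test otherwise. Its conditional power is always at least $\alpha$. The event $|\xi|\le2$ has probability
at least $3/4$. On it, if $|U|>\rho_0\ge4(\bar m+2)$, then $U'e/|U|\ge1/2$. Hence on this event the conditional power is at
least $\alpha+m^2/K$, whichever test is used. It follows that $E\phi^0\ge\alpha+m^2/K$.

The difference $f=\phi_a-\phi^0$ satisfies $\int f\,d\gamma=0$, $\int fs\,d\gamma=g(u)$, and $\int f^2d\gamma\le K/\rho_0$.
Thus
\[
\exp(m^2/2)\,Ef=m\,e'Eg(U)+E\int f(s,U)\bigl[\exp(me's)-1-me's\bigr]d\gamma(s).
\]
By \eqref{eq:stein} and the Cauchy--Schwarz inequality, $|Ef|\le Km^2\rho_0^{-1/2}$. We now fix $\rho_0$ so large that this is
smaller than the margin of $\phi^0$. Then $\phi_a$ is unbiased.

Finally, $\phi_a$ satisfies (R1), because $|Bs|\le|s|$, and (R2), with $K_0$ depending only on $(k,a,\alpha)$. Lemma
\ref{lem:loss} gives the loss bound. \qed

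\subsection{Admissibility}

\begin{proof}[Proof of Proposition \ref{prop:inadm}]
Here $B=bJ$ and $\Gamma=\omega I_2$, with $b\ne0$ and $\omega>0$. The Kronecker product nearest to $\Sigma$ in Frobenius norm
is $I_4$, so the MM1 and MM2 weights are rotation invariant. By uniqueness, the test is invariant to joint rotations of $(s,u)$.
The power of an invariant test does not depend on $e$, and can be computed from the density averaged over $e$.

Write $s=(s_1u+s_2Ju)/|u|$. Apart from a factor depending only on $(m,r,|u|)$, the averaged density of $(S,U)$ relative to
$d\gamma(s)\,du$ is the mean over unit vectors $e$ of $\exp(e'x)$, where
\[
|x|^2=(ms_1+r|u|/\omega)^2+m^2(s_2+b|u|/\omega)^2 .
\]
For fixed $(s_1,u)$ and every $m\ne0$, this is strictly increasing in $|s_2+b|u|/\omega|$. Replace each section of the acceptance
set in $s_2$ by the interval centered at $-b|u|/\omega$ with the same standard normal probability. The new test is invariant and
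similar. By the Neyman--Pearson lemma, it has strictly larger power at every $m\ne0$, unless the two tests agree almost everywhere.

They do not agree. The support of $Q_u$ contains a circle around zero, so $L_u$ grows exponentially in every direction and the
acceptance set $A$ is bounded. If its sections were intervals centered at $-b|u|/\omega$, then $\int_As_2\,d\gamma$ would have the
sign of $-b$. This contradicts \eqref{eq:su}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:adm}]
The feasible set is nonempty and weak* compact, and WAP is weak* continuous. So a maximizer exists. It inherits all lower bounds on
power. Suppose that another test dominates it. Power functions are continuous in $(\beta,\mu)$, so letting $\beta\to\beta_0$ shows
that the other test is similar, and hence feasible. Its power is strictly larger on an open set. Its WAP is then strictly larger,
which is a contradiction.
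\end{proof}

\section{Proofs for Sections \ref{sec:asy} and \ref{sec:clr}}

\begin{proof}[Proof of Theorem \ref{thm:asy}]
Take any subsequence along which $\Sigma_n$ and $e_n$ converge, and $m_n$ and $r_n$ converge in the extended real line. We show that
the rejection probability has a limit that depends only on the limits $(\Sigma,e,m,r)$. The normal model with known variance $\Sigma_n$
also satisfies Assumption 1, so this proves the theorem. Hats denote quantities computed with $\widehat\Sigma_n$.

If $m$ and $r$ are finite, $(\widehat S,\widehat U)$ converges in distribution to \eqref{eq:canon}. By Lemma \ref{lem:cont}, the test is
continuous in $(s,u,\Sigma)$ at almost every limit point. The continuous mapping theorem gives the claim.

If $m$ is finite and $r=\infty$, then $\widehat S\to_dN(me,I_k)$, $|\widehat U|\to_p\infty$, and $\widehat U/|\widehat U|\to_pe$. Consider
nonrandom $u_n$ with these two limits. The acceptance set is convex, has measure $1-\alpha$, and lies in $\{|u_n's|\le z(u_n)|u_n|\}$, where
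$z(u_n)\to z$. So it converges in measure to $\{|e's|\le z\}$. By the convexity argument in Lemma \ref{lem:cont}, the indicators converge along
any $s_n\to s$ with $|e's|\ne z$. The rejection probability therefore tends to $\Pi(m)$.

If $|m|=\infty$, then $\widehat S=\widehat m\widehat e+O_p(1)$ and $\widehat U=\widehat r\widehat e+O_p(|m_n|)$, with $\widehat m/m_n\to_p1$. When
$|\widehat U|\le m_n^2$, the threshold in the third restriction of \eqref{eq:guard} is $O(\log|m_n|)$. When $|\widehat U|>m_n^2$, we have
$\widehat U/|\widehat U|=\widehat e+o_p(1)$, and the threshold $z(\widehat U)$ in the first restriction is bounded. So the test rejects with
probability tending to one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:clr}]
Let $T=\Gamma^{-1/2}U$. With homoskedastic errors (Moreira, 2003),
\begin{equation}\label{eq:lr}
LR=\tfrac12\Bigl(D+\sqrt{D^2+4(S'T)^2}\Bigr),\qquad D=S'S-T'T .
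\end{equation}

(a) Take $\Sigma_{11}=I_k$ and $\Sigma_{21}=0$. Let $\Sigma_{22}$ be diagonal, with first entry $1/2$ and all other entries $1/(2k-2)$. Let
$\mu=(\sqrt F,0,\dots,0)'$ and $\beta-\beta_0=m/\sqrt F$. The objective in the definition of $LR$ is a sum over coordinates, and its first term lies
between $0$ and $S_1^2+T_1^2$. Hence
\[
|LR-LR_-|\le S_1^2+T_1^2=O_p(1),
\]
where $LR_-$ is \eqref{eq:lr} computed from the vectors $S_-,T_-$ of the last $k-1$ coordinates. The pair $(LR_-,T)$ has the same law under this
alternative as under the null with the same $\mu$. Let $\kappa(T)$ be the critical value. It suffices to show that $P(|LR_--\kappa(T)|\le x)\to0$ for
each $x$. The CLR test then agrees with $1\{LR_->\kappa(T)\}$ with probability tending to one under both laws.

Write $S_-'S_-=(S_-'T_-)^2/T_-'T_-+Y$, where $Y\sim\chi^2_{k-2}$ is independent of $(S_-'T_-,T)$. For large $K$, the event
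$\{|S_-'S_--T_-'T_-|\le K\sqrt k,\ (S_-'T_-)^2\ge k/K\}$ has probability close to one, uniformly in large $k$. Given $(S_-'T_-,T)$, it restricts $Y$ to an
interval on which $\partial LR_-/\partial Y$ is bounded below by a positive constant depending only on $K$. The density of $Y$ is $O(k^{-1/2})$, and the
claim follows.

(b) Here $S\sim N(me,I_k)$ and $T\sim N(0,I_k)$. Since $LR\ge LM$, the critical value is at least $z^2$. If $D<0$, then \eqref{eq:lr} gives
$LR\le(S'T)^2/|D|$. Let $f$ be a unit vector orthogonal to $e$, fix $\delta\in(0,1)$, and consider the event
\[
|S-me/2|\le\epsilon,\qquad|T-(1+\delta)mf/2|\le\epsilon .
\]
On it, for large $|m|$, we have $|S'T|\le2\epsilon|m|$ and $D\le-\delta m^2/4$. So the test accepts if $16\epsilon^2<\delta z^2$. The logarithm of the
probability of this event is $-[1+(1+\delta)^2]m^2/8+O(|m|)$. Let $\delta\downarrow0$.
\end{proof}

\section*{References}
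\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anderson, T. W. (1955): The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proceedings of the American Mathematical Society}, 6, 170--176.

Anderson, T. W., and H. Rubin (1949): Estimation of the parameters of a single equation in a complete system of stochastic equations. \emph{Annals of Mathematical Statistics}, 20, 46--63.

Andrews, D. W. K., V. Marmer, and Z. Yu (2019): On optimal inference in the linear IV model. \emph{Quantitative Economics}, 10, 457--485.

Andrews, D. W. K., M. J. Moreira, and J. H. Stock (2006): Optimal two-sided invariant similar tests for instrumental variables regression. \emph{Econometrica}, 74, 715--752.

Andrews, D. W. K., and J. H. Stock (2007): Testing with many weak instruments. \emph{Journal of Econometrics}, 138, 24--46.

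Andrews, I. (2016): Conditional linear combination tests for weakly identified models. \emph{Econometrica}, 84, 2155--2182.

Andrews, I., and A. Mikusheva (2016): Conditional inference with a functional nuisance parameter. \emph{Econometrica}, 84, 1571--1612.

Aradillas Fern\'andez, A. (2026): Approximate minimax regret for conditionally similar tests. arXiv:2611.06557.

Chernozhukov, V., C. Hansen, and M. Jansson (2009): Admissible invariant similar tests for instrumental variables regression. \emph{Econometric Theory}, 25, 806--818.

Efron, B. (1975): Defining the curvature of a statistical problem (with applications to second order efficiency). \emph{Annals of Statistics}, 3, 1189--1242.

Fan, J., Y. Liao, and J. Yao (2015): Power enhancement in high-dimensional cross-sectional tests. \emph{Econometrica}, 83, 1497--1541.

Hodges, J. L., and E. L. Lehmann (1956): The efficiency of some nonparametric competitors of the $t$-test. \emph{Annals of Mathematical Statistics}, 27, 324--335.

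Kleibergen, F. (2002): Pivotal statistics for testing structural parameters in instrumental variables regression. \emph{Econometrica}, 70, 1781--1803.

Kleibergen, F. (2005): Testing parameters in GMM without assuming that they are identified. \emph{Econometrica}, 73, 1103--1123.

Kumon, M., and S. Amari (1983): Geometrical theory of higher-order asymptotics of test, interval estimator and conditional inference. \emph{Proceedings of the Royal Society of London A}, 387, 429--458.

Lehmann, E. L., and J. P. Romano (2005): \emph{Testing Statistical Hypotheses}, 3rd ed. Springer.

Montiel Olea, J. L. (2020): Admissible, similar tests: a characterization. \emph{Econometric Theory}, 36, 347--366.

Montiel Olea, J. L., and C. Pflueger (2013): A robust test for weak instruments. \emph{Journal of Business and Economic Statistics}, 31, 358--369.

Moreira, H., and M. J. Moreira (2015): Optimal two-sided tests for instrumental variables regression with heteroskedastic and autocorrelated errors. arXiv:1505.06644. Published in \emph{Journal of Econometrics}, 213 (2019), 398--433. Theorem numbers refer to the 2015 version.

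Moreira, M. J. (2002): \emph{Tests with Correct Size in the Simultaneous Equations Model}. Ph.D. thesis, University of California, Berkeley.

Moreira, M. J. (2003): A conditional likelihood ratio test for structural models. \emph{Econometrica}, 71, 1027--1048.

Moreira, M. J., G. Ridder, and M. Sharifvaghefi (2026): Power bounds and efficiency loss for asymptotically optimal tests in IV regression. arXiv:2603.21004.

Moreira, M. J., M. Sharifvaghefi, and G. Ridder (2017): Optimal invariant tests in an instrumental variables regression with heteroskedastic and autocorrelated errors. arXiv:1705.00231, as later revised.

Pr\'ekopa, A. (1973): On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum (Szeged)}, 34, 335--343.

Windmeijer, F. (2025): The robust F-statistic as a test for weak instruments. \emph{Journal of Econometrics}, 247, 105951.

\endgroup
\end{document}
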